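\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\let\leq\leqslant
\let\geq\geqslant

\title[Sums of Two Palindromes]{Carry Collisions and the Number of Sums of Two Palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}
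\keywords{Palindromes, sumsets, representation functions, carry automata, Poisson approximation}
\subjclass[2020]{Primary 11B13; Secondary 11A63, 11B34}

\begin{document}

\begin{abstract}
Let $g\geq2$, and let $S(X)$ count the integers below $X$ that are a sum of two base-$g$ palindromes. We prove that
\[
 S(X)\asymp_g \frac{X}{\sqrt{\log X}}.
\]
This closes the gap between the lower bound $X\exp(-c\sqrt{\log X})$ of Cilleruelo, Luca, and Baxter and the upper bound $X/(\log X)^{1/4-\eps}$ of Zakharov. We also obtain an explicit asymptotic formula for $S(X)$, whose coefficient oscillates. For almost every sum of two palindromes the number of representations is a power of two, and the exponent follows a mixture of Poisson laws. The proof classifies the collisions $p+q=p'+q'$ by running a carry automaton inward from both ends of the digit strings.
\end{abstract}

\maketitle
\tableofcontents

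\section{Introduction}

How many integers can be reached by adding two palindromes? There are about $\sqrt X$ palindromes below $X$, so counting pairs leaves room for a positive proportion. The answer depends on how often two sums coincide.

The additive theory of palindromes began with Banks~\cite{Banks}, who showed that $49$ decimal palindromes suffice to represent every positive integer. Cilleruelo, Luca, and Baxter~\cite{CLB} reduced the number to three in every base $g\geq5$, and Rajasekaran, Shallit, and Smith~\cite{RSS} treated the remaining bases. For two summands, let $S(X)$ be the number of representable integers below $X$. The known bounds are
\[
 X\exp\bigl(-c\sqrt{\log X}\bigr)\ll S(X)\ll_\eps\frac{X}{(\log X)^{1/4-\eps}}.
\]
The lower bound is from~\cite{CLB}, which left open whether $S(X)\gg X$. That question became Problem~95 in Green's list~\cite{Green}. Zakharov~\cite{Zakharov} answered it by proving the upper bound (the exponent is recorded at the end of his proof), and he posed the problem of closing the remaining gap.

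We solve this problem in every base, and we determine $S(X)$ asymptotically. Our starting point is the collision automaton of Biswas, Hwang, Maji, Shkredov, and Ye~\cite{BHMSY}. They estimate the additive energy of a Hamming slice modulo $2^n-1$ by following the carries of two additions with a common output.

\subsection{Main results}
Fix $g\geq2$. A \emph{palindrome} is a positive integer whose base-$g$ expansion reads the same in both directions. Let $r(N)$ be the number of pairs of palindromes $p\geq q$ with $p+q=N$, and put
\[
 \cS=\{N\colon r(N)>0\},\qquad S(X)=|\cS\cap[1,X)|.
\]
Admitting $0$ as a palindrome would change $S(X)$ by only $O(\sqrt X)$. Implicit constants may depend on $g$.

\begin{theorem}[Order of magnitude]\label{thm:order}
For $X\geq3$,
\[
 S(X)\asymp\frac X{\sqrt{\log X}}.
\]
\end{theorem}

To state the asymptotic formula, define for $n\geq1$ and $d\in\ZZ$
\[
 \kappa=\frac{(g-1)^3}{g^2(g+1)},\qquad
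 \lambda_{n,d}=\kappa ng^{-d},\qquad
 \omega_{n,d}=\Bigl(1-\frac1g\Bigr)g^{\lceil n/2\rceil+\lceil(n-d)/2\rceil-n}.
\]

\begin{theorem}[Asymptotic formula]\label{thm:asymp}
Put $\delta_n=\sum_{d\in\ZZ}\omega_{n,d}\exp(-\lambda_{n,d}/2)$. As $n\to\infty$, uniformly for $g^{n-1}\leq X\leq g^n$,
\[
 \bigl|\cS\cap[g^{n-1},X)\bigr|=(X-g^{n-1})\,\delta_n+o\bigl(g^n/\sqrt n\bigr).
\]
Consequently, if $n(N)$ is the number of digits of $N$, then $S(X)\sim\sum_{1\leq N<X}\delta_{n(N)}$.
\end{theorem}

The density $\delta_n$ is governed by the positive continuous function of period $2$
\[
 \Phi(u)=\Bigl(1-\frac1g\Bigr)\sum_{d\in\ZZ}g^{u/2-\lfloor d/2\rfloor}\exp\Bigl(-\frac\kappa2\,g^{u-d}\Bigr).
\]
Indeed, substitution gives
\[
 \sqrt n\,\delta_n=
 \begin{cases}
  \Phi(\log_gn),& n\text{ even},\\
  \sqrt g\,\Phi(\log_gn-1),& n\text{ odd}.
 \end{cases}
\]
It follows that $S(X)\sqrt{\log X}/X$ has no limit. Otherwise $\sqrt n\,\delta_n$ would tend to some $L>0$. The values of $\log_gn$ for large $n$ of either parity are dense modulo $2$, so both $\Phi$ and $\sqrt g\,\Phi$ would be identically $L$. Thus sums of two palindromes have the same order of magnitude as sums of two squares, but no analogue of the Landau--Ramanujan constant.

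\begin{theorem}[Representation counts]\label{thm:reps}
For each fixed $j\geq0$, uniformly for $g^{n-1}\leq X\leq g^n$, the number of $N\in[g^{n-1},X)$ with $r(N)=2^j$ is
\[
 (X-g^{n-1})\sum_{d\in\ZZ}\omega_{n,d}\exp(-\lambda_{n,d})\frac{(\lambda_{n,d}/2)^j}{j!}+o\bigl(g^n/\sqrt n\bigr).
\]
The number of $N\in\cS\cap[1,X)$ for which $r(N)$ is not a power of two is $o(S(X))$.
\end{theorem}

Theorems~\ref{thm:asymp} and~\ref{thm:reps} both come from a classification of collisions. For $0\leq d<n$, let $\Omega_{n,d}$ be the set of pairs $(p,q)$ of palindromic digit strings of lengths $n$ and $n-d$, with leading zeros allowed. We call $d$ the \emph{offset}. Positions are numbered from $0$, starting at the units digit. For $j\geq0$, consider the word
\[
 w_j=\bigl(1,\underbrace{1-g,\ldots,1-g}_{j},1\bigr).
\]
For $i,j\geq0$ and $\eps=\pm1$, the \emph{switch} $(i,j,\eps)$ subtracts $\eps w_{d+j}$ from the digits of $p$ and adds $\eps w_j$ to the digits of $q$, in both cases starting at position $i$. It also makes the mirror-image changes in each string. The switch is \emph{available} if $i+d+j+1<\lfloor(n-d)/2\rfloor$ and all the resulting entries are digits. Such a switch preserves the sum; see \eqref{eq:switch}. For example, in base ten with $d=1$, the switch $(1,0,1)$ gives
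\[
 110151011+10077001=109050901+11177111.
\]

\begin{theorem}[Rigidity of collisions]\label{thm:rigid}
Fix $A\geq1$, and let $\cD=\{d\colon|d-\lfloor\log_gn\rfloor|\leq A\}$. There is a set $\cR_n$ containing all but a proportion $o(1)$ of $\Omega_{n,d}$ for each $d\in\cD$, and contained in the union of these sets, with the following properties.
\begin{enumerate}
\item The available switches of a pair in $\cR_n$ act on disjoint sets of positions, and none acts on position $0$.
\item If two pairs in $\cR_n$ have the same sum, then they have the same offset, and each is obtained from the other by applying a subset of its available switches.
\end{enumerate}
\end{theorem}

\subsection{Offsets, Switches, and the Critical Window}
Both earlier bounds sort pairs by their offset. Since $|\Omega_{n,d}|\asymp g^{n-d/2}$, a large offset supplies few pairs. A small offset supplies many pairs, but their sums coincide too often. The problem is to locate the transition.

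Cilleruelo, Luca, and Baxter~\cite{CLB} bound the number of representations of a sum by cutting the strings into blocks of $d$ digits and fixing the carries between blocks. This loses a constant factor per block and leads to the choice $d\asymp\sqrt n$. We show that such a loss can occur only where $p$ has nearly $d$ consecutive digits all equal to $0$ or all equal to $g-1$. For most pairs this never happens once $g^d$ is a large multiple of $n$.

Zakharov~\cite{Zakharov} introduced the substitution behind our switches. It is the case $j=0$, applied where $d+2$ digits of each summand are prescribed. This has probability $g^{-2d-4}$ at a given position, which leads to his exponent $1/4$. Only two of the conditions on $q$ are needed, and dropping the others raises the probability to order $g^{-d}$.

The two thresholds now meet at $g^d\asymp n$, where there are $\asymp g^n/\sqrt n$ pairs. This explains Theorem~\ref{thm:order}, whose proof is short. The asymptotic formula needs more than an energy estimate. In the critical window, the number $Z$ of available switches is approximately Poisson with mean $\lambda=\lambda_{n,d}$. For a Poisson variable, Cauchy--Schwarz gives only $\mathbb E\,2^{-Z}\geq1/\mathbb E\,2^Z=\exp(-\lambda)$, whereas the true value is $\exp(-\lambda/2)$. We therefore have to identify the collisions themselves.

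\subsection{Folded Carries and the Proof Overview}
The main work is the proof of Theorem~\ref{thm:rigid}.

\head{From collisions to paths.}
As in~\cite{BHMSY}, we run two additions side by side and require the same output digit at every position. There the two ends of the strings are joined by an end-around carry. Here the strings are symmetric, so we fold the automaton at the center and read inward from both ends. Every digit of $p$ enters the two halves at the same time. Every digit of $q$ enters the upper half with a delay of $d$ steps. The delay makes the automaton nearly deterministic, and only a few paths need to be considered.

\head{Why long excursions do not close.}
Two pairs with the same sum and offset begin to differ at a long run of extreme digits. Unless the difference is a switch, it recurs about every $d$ positions. It must then either end at a second long run or fit the symmetry at the center. Each outcome requires the difference to be suitably aligned modulo $d$. Translating the digits shows that such an alignment is unlikely.

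\head{Relation to other methods.}
The automaton of~\cite{BHMSY} has four states and is analyzed through the spectrum of its transfer matrix. Ours must remember $d$ earlier digits, so its size grows with $n$, and we count its paths directly. Automata are also used in~\cite{RSS}, where a machine computation verifies that every integer has a representation with a given number of palindromic summands.

\head{Organization.}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:upper} proves the upper bound in Theorem~\ref{thm:order}. Section~\ref{sec:asymp} derives Theorems~\ref{thm:asymp} and~\ref{thm:reps} from Theorem~\ref{thm:rigid}. The automaton is built in Section~\ref{sec:automaton} and used in Section~\ref{sec:rigid} to prove Theorem~\ref{thm:rigid}. Section~\ref{sec:lower} gives a direct proof of the lower bound in Theorem~\ref{thm:order}, independent of Sections~\ref{sec:asymp} and~\ref{sec:rigid}.

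\subsection{AI Disclosure}
The arguments and the text were produced by an AI model. No proof relies on machine computation.

\section{Notations and Conventions}\label{sec:notation}

Intervals of positions are intervals of integers. We identify a digit string with the integer it represents, and digits outside the range of a string are $0$. For a pair in $\Omega_{n,d}$ we write
\[
 m=n-d,\qquad h=\lceil n/2\rceil,\qquad k=\lceil m/2\rceil,\qquad \ell=\lfloor\log_gn\rfloor.
\]
For a second offset $d'$, the symbols $m'$ and $k'$ have the corresponding meaning. Probabilities refer to the uniform measure on $\Omega_{n,d}$ unless stated otherwise. Under this measure the \emph{free digits} $p_0,\ldots,p_{h-1}$ and $q_0,\ldots,q_{k-1}$ are independent and uniform, and
\[
 |\Omega_{n,d}|=g^{h+k}\asymp g^{n-d/2}.
\]

A block of consecutive digits is \emph{extreme} if its digits are all $0$ or all $g-1$. A \emph{run} is a maximal extreme block. A given block of length $L$ in $p$ or $q$ is extreme with probability at most $2g^{-L/2}$. If the block does not contain two mirror-image positions, the probability is $2g^{-L}$.

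The word $w_j$ is symmetric, and its value in base $g$ is
\[
 1-(g-1)(g+\cdots+g^j)+g^{j+1}=g+1.
\]
Hence the switch $(i,j,\eps)$ decreases $p$ and increases $q$ by the same amount,
\begin{equation}\label{eq:switch}
 \eps(g+1)\bigl(g^i+g^{\,n-d-i-j-2}\bigr).
\end{equation}
When $i+d+j+1<\lfloor m/2\rfloor$, the switch $(i,j,1)$ is available precisely if
\begin{align*}
 &p_i,\ p_{i+d+j+1}\geq1, && p_{i+1}=\cdots=p_{i+d+j}=0,\\
 &q_i,\ q_{i+j+1}\leq g-2, && q_{i+1}=\cdots=q_{i+j}=g-1.
\end{align*}
The conditions for $\eps=-1$ are obtained by replacing each digit $a$ with $g-1-a$. For either sign,
\begin{equation}\label{eq:available}
 \Pr\bigl((i,j,\eps)\text{ is available}\bigr)=(1-1/g)^4g^{-d-2j}.
\end{equation}
For $d\geq1$, an available switch corresponds to a run of $p$ on $[i+1,i+d+j]$, and this run determines the switch. We let $Z=Z(p,q)$ be the number of available switches.

In Sections~\ref{sec:asymp} and~\ref{sec:rigid}, the parameter $A$ is fixed, $\cD=\{d\colon|d-\ell|\leq A\}$, and $n$ is large in terms of $g$ and $A$. The rate of convergence in $o(1)$ may depend on $A$. Any dependence of an implicit constant on $A$ is shown by a subscript.

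\section{Upper Bound for the Sumset}\label{sec:upper}

\begin{proposition}\label{prop:upper}
There is $\eta=\eta(g)>0$ such that, for $0\leq d<n$,
\[
 \bigl|\{p+q\colon(p,q)\in\Omega_{n,d}\}\bigr|\ll g^{n-d/2}\exp(-\eta ng^{-d}).
\]
\end{proposition}

\begin{proof}
The trivial bound $|\Omega_{n,d}|$ suffices if $g^d>n$ or if $n$ is bounded, so assume that $g^d\leq n$ and $n$ is large. For each sum, choose its representation in $\Omega_{n,d}$ with the least $p$. By \eqref{eq:switch}, this pair has no available switch $(i,0,1)$. It is enough to count the pairs with that property.

The interval $[0,\lfloor m/2\rfloor)$ contains $\gg n/(d+1)$ disjoint blocks $[b,b+2d+2)$. In such a block, consider the $d+1$ switches $(i,0,1)$ with $b\leq i\leq b+d$. Their availability depends only on digits in the block. No two can be available together: if $i<i'\leq i+d$, the first requires $p_{i'}=0$ and the second requires $p_{i'}\geq1$. By \eqref{eq:available}, one of them is available with probability at least $(d+1)g^{-d}/16$. Different blocks are independent, so the probability that none is available in any block is at most $\exp(-\eta ng^{-d})$.
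\end{proof}

For any fixed $\eta>0$ and $d=\ell+a$ with $a\in\ZZ$, we have
\begin{equation}\label{eq:tail}
 g^{-d/2}\exp(-\eta ng^{-d})\ll n^{-1/2}g^{-a/2}\exp(-\eta g^{-a})\ll_\eta n^{-1/2}g^{-|a|/2}.
\end{equation}
Thus the pairs whose larger member has $n$ digits produce $O(g^n/\sqrt n)$ sums. Summing over lengths gives $S(g^n)\ll g^n/\sqrt n$, which is the upper bound in Theorem~\ref{thm:order}. The same estimate shows that the offsets with $|d-\ell|>A$ produce only $O(g^{-A/2}g^n/\sqrt n)$ of these sums.

\section{The Asymptotic Formula and Representation Counts}\label{sec:asymp}

In this section we assume Theorem~\ref{thm:rigid}. We first find the distribution of $Z$.

\begin{claim}\label{clm:poisson}
Let $d\in\cD$ and $\lambda=\lambda_{n,d}$. Uniformly over events $\cE$ determined by $(p_i,q_i)_{i<\ell}$,
\[
 \sum_{j\geq0}\Bigl|\Pr(\cE\text{ and }Z=j)-\Pr(\cE)\exp(-\lambda)\frac{\lambda^j}{j!}\Bigr|=o(1).
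\]
\end{claim}

\begin{proof}
Cut $[\ell,\lfloor m/2\rfloor)$ into consecutive blocks of length $\ell^2$, discarding the remainder. There are $(1+o(1))n/(2\ell^2)$ blocks. Say that a switch lies in a block if $[i,i+d+j+1]$ is contained in it. We use \eqref{eq:available}, the relation $g^d\asymp_An$, and the identity
\[
 \sum_{j\geq0}(1-1/g)^4g^{-2j}=\kappa.
\]
The expected number of available switches lying in no block is $O_A(1/\ell)$. Indeed, those with $j>\ell$ contribute $O_A(g^{-2\ell})$, and the others have $O(n/\ell)$ possible values of $i$. The expected number lying in a given block is $(2\kappa+o(1))\ell^2g^{-d}$. Two available switches require two disjoint extreme blocks of length $d$ in $p$, so the expected number of pairs of them in a given block is $O(\ell^4g^{-2d})$.

It follows that, with probability $1-o(1)$, the variable $Z$ equals the number of blocks containing an available switch. This number is independent of $\cE$. It is a sum of independent Bernoulli variables, each with mean $(2\kappa+o(1))\ell^2g^{-d}=o(1)$, and its mean is $\lambda+o(1)$ with $\lambda\asymp_A1$. Poisson's limit theorem completes the proof.
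\end{proof}

Let $g^{n-1}\leq X\leq g^n$, put $Y=g^n/\sqrt n$, and let $f$ be a function on the positive integers with $|f|\leq1$. We shall show that
\begin{equation}\label{eq:master}
 \sum_{N\in\cS\cap[g^{n-1},X)}f(r(N))
 =(X-g^{n-1})\sum_{d\in\ZZ}\omega_{n,d}\exp(-\lambda_{n,d})\sum_{j\geq0}\frac{(\lambda_{n,d}/2)^j}{j!}f(2^j)+o(Y).
\end{equation}

\head{Discarding exceptional sums.}
Let $\cT$ consist of the pairs in $\bigcup_{d\in\cD}\Omega_{n,d}$ with $p_0q_0\neq0$ and $p+q<X$. Theorem~\ref{thm:rigid} gives $|\cT\setminus\cR_n|=o(Y)$. Let $\cB$ be the set of $N\in[g^{n-1},X)$ having a representation outside $\cT\cap\cR_n$.

The larger summand in a representation of such an $N$ has $n$ or $n-1$ digits. For both lengths, the offsets outside $\cD$ give $O(g^{-A/2}Y)$ sums, by Section~\ref{sec:upper}. If the larger summand has $n-1$ digits and the offset is $d\in\cD$, then its first $d$ digits must all be $g-1$ for the sum to reach $g^{n-1}$. There are $o(Y)$ such pairs. Hence
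\[
 |\cB|\ll g^{-A/2}Y+o(Y).
\]

\head{Counting each sum once.}
Let $(p,q)\in\cT\cap\cR_n$. By Theorem~\ref{thm:rigid}, the subsets of its available switches give $2^{Z(p,q)}$ distinct representations of $p+q$, and these include every representation in $\cR_n$. Give the pair the weight $2^{-Z(p,q)}$.

If $N\notin\cB$, every representation $(p,q)$ of $N$ satisfies $2^{Z(p,q)}=r(N)$, so the weights add up to $1$. For an arbitrary $N$ with $M$ representations in $\cT\cap\cR_n$, each of these has weight at most $1/M$, so their total weight is at most $1$. The left side of \eqref{eq:master} is therefore
\begin{equation}\label{eq:weighted}
 \sum_{(p,q)\in\cT}2^{-Z(p,q)}f\bigl(2^{Z(p,q)}\bigr)+O(g^{-A/2}Y)+o(Y).
\end{equation}

\head{The main term.}
Fix $d\in\cD$, and let $\tilde p$ be obtained from $p$ by replacing all but its $\ell$ most significant digits with $0$. Then $\tilde p$ is determined by $p_0,\ldots,p_{\ell-1}$ and is uniform on the multiples of $g^{n-\ell}$ in $[0,g^n)$. Also $0\leq p+q-\tilde p\ll_Ag^{n-\ell}$. So membership in $\cT$ agrees, outside probability $o(1)$, with the event
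\[
 \cE=\{p_0q_0\neq0,\ \tilde p<X\},
\]
and
\[
 |\Omega_{n,d}|\Pr(\cE)=g^{h+k}\Bigl(1-\frac1g\Bigr)\frac{X-g^{n-1}}{g^n}+o(Y)=(X-g^{n-1})\,\omega_{n,d}+o(Y).
\]
By Claim~\ref{clm:poisson}, the sum in \eqref{eq:weighted} equals the part of the main term of \eqref{eq:master} with $d\in\cD$, up to $o(Y)$. By \eqref{eq:tail}, the remaining part of that main term is $O(g^{-A/2}Y)$. Letting first $n\to\infty$ and then $A\to\infty$ proves \eqref{eq:master}.

Taking $f=1$ gives the first assertion of Theorem~\ref{thm:asymp}. Since $\delta_n\asymp n^{-1/2}$, summing over lengths gives the second. Theorem~\ref{thm:reps} follows in the same way on taking for $f$ the indicator of $\{2^j\}$, and then the indicator of the integers that are not powers of two.

\section{The Folded Carry Automaton}\label{sec:automaton}

The automaton of~\cite{BHMSY} records the carries of two additions with the same output. We need only the difference of these carries, but we record it at both ends of the strings. Throughout this section, $d,d'\geq3$.

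\begin{definition}
Let $(p_i,q_i)_{i<t}$ be pairs of digits. Given further pairs of digits $(p'_i,q'_i)_{i<t}$, put
\[
 P_i=p_i-p_i',\qquad Q_i=q_i'-q_i,
\]
with all terms of negative index equal to $0$. We call $(p'_i,q'_i)_{i<t}$ a \emph{path of length $t$ over} $(p_i,q_i)_{i<t}$ if there are $c_0,\ldots,c_t,e_0,\ldots,e_t\in\{-1,0,1\}$ with $c_0=e_0=0$ such that, for $0\leq i<t$,
\begin{align}
 P_i-Q_i+c_i&=gc_{i+1},\tag{L}\label{eq:L}\\
 P_i+q_{i-d}-q'_{i-d'}+e_{i+1}&=ge_i.\tag{H}\label{eq:H}
\end{align}
\end{definition}

The digits determine the carries $c_i$ and $e_i$, and a prefix of a path is a path. When $d=d'$, equation \eqref{eq:H} reads $P_i-Q_{i-d}+e_{i+1}=ge_i$. For $0\leq a\leq b\leq t$, the two relations telescope to
\begin{align}
 \sum_{a\leq i<b}(P_i-Q_i)\,g^{i-a}&=g^{b-a}c_b-c_a,\label{eq:sumL}\\
 \sum_{a\leq i<b}(P_i+q_{i-d}-q'_{i-d'})\,g^{b-1-i}&=g^{b-a}e_a-e_b.\label{eq:sumH}
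\end{align}

\begin{proposition}\label{prop:path}
If $(p,q)\in\Omega_{n,d}$ and $(p',q')\in\Omega_{n,d'}$ have the same sum, then $(p'_i,q'_i)_{i<n}$ is a path over $(p_i,q_i)_{i<n}$.
\end{proposition}

\begin{proof}
Let $c_i$ be the carry into position $i$ in $p+q$ minus the corresponding carry in $p'+q'$. The output digits agree, which gives \eqref{eq:L} and $c_0=c_n=0$. Put $e_i=c_{n-i}$. By symmetry $p_{n-1-i}=p_i$ and $q_{n-1-i}=q_{i-d}$, and likewise for the second pair. So \eqref{eq:L} at position $n-1-i$ is \eqref{eq:H} at position $i$.
\end{proof}

The following immediate fact will be used repeatedly.

\begin{lemma}[Propagation]\label{lem:rule}
Suppose $x+a=gb$, where $|x|\leq g-1$ and $a,b\in\{-1,0,1\}$. If $b=0$, then $x=-a$. If $b\neq0$, then $a=b$ and $x=(g-1)b$. In particular, $x\neq0$ forces $a\neq0$.
\end{lemma}

Thus, as long as one of the two digit differences in \eqref{eq:L} vanishes, a nonzero $c_i$ persists toward lower positions. In \eqref{eq:H} with $d=d'$, under the same condition, a nonzero $e_i$ persists toward higher positions. In both cases the other digit difference is constantly $g-1$ or constantly $1-g$, so the corresponding digits form an extreme block.

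\subsection{Counting Paths}

\begin{lemma}[Branching]\label{lem:branch}
Suppose two paths $(p',q')$ and $(p'',q'')$ of length $t$, with the same $d,d'$ and over the same digits, first differ at position $i$. Then $p'_i\neq p''_i$. If $i+d'\leq t$, then $|p'_i-p''_i|=1$, and each of $p'$ and $p''$ has a run of length at least $d'-2$ beginning at $i+1$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:L} determines $q'_i$ from $p'_i$ and $c_i$, which gives the first assertion. Put $\Delta_j=p'_j-p''_j$, and let $f_j$ be the difference of the two values of $e_j$. Then $f_i=0$ and $|f_j|\leq2$. Subtracting the two copies of \eqref{eq:H} gives
\[
 f_{j+1}=gf_j+\Delta_j\qquad(i\leq j<i+d').
\]
If $|f_j|=2$ in this range, then $|f_{j+1}|\geq g+1\geq3$, which is impossible. Hence $\Delta_i=f_{i+1}=\pm1$, say $\Delta_i=1$. Lemma~\ref{lem:rule} now gives $\Delta_j=1-g$ for $i<j\leq i+d'-2$. On this interval $p'_j=0$ and $p''_j=g-1$, while $p'_i\geq1$ and $p''_i\leq g-2$.
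\end{proof}

\begin{lemma}[Few paths]\label{lem:few}
Over given digits, there are at most $3\cdot2^M$ paths of length $t$ in which $p'$ has at most $M$ runs of length at least $d'-2$.
\end{lemma}

\begin{proof}
Form the tree of prefixes of these paths up to length $\max(0,t-d'+1)$. By Lemma~\ref{lem:branch}, a vertex has at most two children. If a vertex of depth $i$ has two, then every path through it has a run of length at least $d'-2$ beginning at $i+1$. Each path therefore meets at most $M$ such vertices, and the tree has at most $2^M$ leaves.

A leaf determines $q'_{i-d'}$ for all $i<t$. By \eqref{eq:sumH} with $(a,b)=(0,t)$, each of the three values of $e_t$ then determines $p'$. Finally, \eqref{eq:L} determines $q'$.
\end{proof}

\subsection{Reading a Word in Both Directions}
The next lemma rests on the computation behind the familiar ``1089 trick''.

\begin{lemma}[Reversal]\label{lem:reversal}
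A word $(x_i)_{0\leq i<L}$ of integers with $|x_i|\leq g-1$ is determined by $L$ and the two numbers
\[
 \alpha=\sum_ix_ig^i,\qquad\beta=\sum_ix_ig^{L-1-i}.
\]
\end{lemma}

\begin{proof}
Changing all signs if necessary, assume $\alpha\geq0$. Let $\alpha_0,\ldots,\alpha_{L-1}$ be the digits of $\alpha$, and put $\gamma_i=g^{-i}\sum_{j<i}(\alpha_j-x_j)g^j$. This is an integer strictly between $-1$ and $2$, so $\gamma_i\in\{0,1\}$. Moreover $\gamma_0=\gamma_L=0$ and $x_i=\alpha_i+\gamma_i-g\gamma_{i+1}$. Therefore
\[
 \beta=\sum_i\alpha_ig^{L-1-i}-(g^2-1)\sum_{i=1}^{L-1}\gamma_ig^{L-1-i}.
\]
The last sum is a base-$g$ expansion, so $\alpha$ and $\beta$ determine every $\gamma_i$, and hence every $x_i$.
\end{proof}

\section{Rigidity of Collisions}\label{sec:rigid}

This section proves Theorem~\ref{thm:rigid}. Put
\[
 y=\lfloor\ell^{1/10}\rfloor,\qquad K=\lfloor\log_2y\rfloor.
\]
Call a run \emph{long} if its length is at least $\ell-A-2$. A path is \emph{$M$-tame} if its word $p'$ has at most $M$ long runs. Prefixes of an $M$-tame path are $M$-tame. By Lemma~\ref{lem:few}, for $d,d'\in\cD$,
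\begin{equation}\label{eq:tame}
 \text{over given digits, at most $6y$ paths of a given length are $(K+1)$-tame.}
\end{equation}

For $d\in\cD$, call $(p,q)\in\Omega_{n,d}$ \emph{good} if the following conditions hold.
\begin{enumerate}
\item[(G1)] The string $p$ has at most $K$ long runs.
\item[(G2)] No run of $p$ or $q$ of length at least $y$ meets $[n/2-100\ell,\,n/2+100\ell]$.
\item[(G3)] If a long run of $p$ begins at $s<n/2$, then $s\geq2$, its length is at most $d+y$, and no other run of $p$ or $q$ of length at least $y$ meets $[s-20\ell,\,s+20\ell]$.
\end{enumerate}
A \emph{partner} of $(p,q)$ is a good pair $(p',q')\in\Omega_{n,d'}$, with $d'\in\cD$, that has the same sum. By Proposition~\ref{prop:path} and (G1), a partner gives a $K$-tame path of length $n$, to which the symbols $P,Q,c,e$ will refer.

When $d'=d$, call a position $t$ a \emph{reset} if $c_t=e_t=0$ and $Q$ vanishes on $[t-d,t)$. This is the initial state of the automaton, and in particular $0$ is a reset.

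In the five claims below, $d\in\cD$, and ``almost all'' means outside a subset of $\Omega_{n,d}$ of probability $o(1)$.

\begin{claim}\label{clm:good}
Almost all pairs are good.
\end{claim}

\begin{claim}\label{clm:sparse}
For almost all pairs, every partner has $P_i\neq0$ for fewer than $y$ positions $i$ in $J=[\max(k,k'),h)$.
\end{claim}

\begin{claim}\label{clm:offset}
For almost all pairs, every partner has $d'=d$.
\end{claim}

\begin{claim}\label{clm:center}
For almost all pairs, $k-d$ is a reset for every partner with $d'=d$.
\end{claim}

\begin{claim}\label{clm:switches}
For almost all pairs, every partner with $d'=d$ for which $k-d$ is a reset is obtained by applying a set of available switches.
\end{claim}

Let $\cR_n$ be the set of good pairs that satisfy the conclusions of all these claims. Each available switch corresponds to a long run of $p$, so (G3) gives part (1) of Theorem~\ref{thm:rigid}. The last three claims give part (2). It remains to prove the claims.

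\subsection{Proof of Claim~\ref{clm:good}}
The expected number of extreme blocks of length $\ell-A-2$ in $p$ is $O_A(1)$. Since $K\to\infty$, Markov's inequality shows that (G1) fails with probability $o(1)$. Condition (G2) fails with probability $O(\ell g^{-y/2})=o(1)$.

Given (G2), we need to check (G3) only for $s<n/2-100\ell$. The block of length $\ell-A-2$ beginning at $s$ is extreme with probability $O_A(1/n)$, which disposes of $s<2$. Condition on the digits of this block. Any other failure of (G3) at $s$ requires a further extreme block of length $y$ within distance $21\ell$ of $s$, either in $q$ or in $p$ and disjoint from the first block. Its conditional probability is $O(\ell g^{-y})$. Summing over $s$ gives $o(1)$. \qed

\subsection{Proof of Claim~\ref{clm:sparse}}
Fix $d'\in\cD$ and put $k^*=\max(k,k')$. Condition on all of $q$ and on the digits $p_i$ with $i<k^*$. By \eqref{eq:tame}, there are at most $6y$ possibilities for the prefix of length $k^*$ of a partner. Each determines $c_{k^*}$ and $e_{k^*}$. It also determines the whole palindrome $q'$, since $k'\leq k^*$.

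Choose $c_h$ and $e_h$ in one of nine ways. Equations \eqref{eq:sumL} and \eqref{eq:sumH} on $J$ then give the value of the word $(P_i)_{i\in J}$ in both directions. By Lemma~\ref{lem:reversal}, this word belongs to a list of at most $54y$ candidates, which depends only on the digits we conditioned on.

The digits $p_i$ with $i\in J$ are still independent and uniform. A prescribed value $P_i\neq0$ excludes at least one value of $p_i$, because $p_i-P_i$ must be a digit. So the probability that some candidate with at least $y$ nonzero entries occurs is at most $54y(1-1/g)^y=o(1)$. There are $O(A)$ choices of $d'$. \qed

\subsection{Two Auxiliary Estimates}
The first lemma says that differences spread only a short distance where there are no large extreme blocks.

\begin{lemma}[Locality]\label{lem:local}
Let $(p,q)$ be good, and consider a partner. In \textup{(a)} and \textup{(b)}, assume $|i-n/2|\leq50\ell$.
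\begin{enumerate}
\item[(a)] If $P_i\neq0$, then $Q$ is nonzero somewhere on $[i-y,i]$. The same holds with $P$ and $Q$ exchanged.
\item[(b)] Let $d'=d$. If $P_i\neq0$, then $Q$ is nonzero somewhere on $[i-d,i-d+y]$. If $Q_{i-d}\neq0$, then $P$ is nonzero somewhere on $[i,i+y]$.
\item[(c)] Let $d'=d$ and $y\leq t\leq n-y$. If $Q$ vanishes on $[t-d,t)$, and $p$ is extreme on neither $[t-y,t)$ nor $[t,t+y)$, then $t$ is a reset.
\end{enumerate}
\end{lemma}

\begin{proof}
Each step uses Lemma~\ref{lem:rule}. Suppose $P_i\neq0$ and $Q$ vanishes on $[i-y,i]$. Then \eqref{eq:L} gives $c_i\neq0$, and hence $P_j=(g-1)c_i$ on $[i-y,i)$. So $p$ is extreme there, contrary to (G2). Exchanging $P$ and $Q$ produces an extreme block of $q$ instead. This proves (a).

For (b), suppose $P_i\neq0$ and $Q$ vanishes on $[i-d,i-d+y]$. Then \eqref{eq:H} gives $e_{i+1}\neq0$, and $p$ is extreme on $(i,i+y]$. In the other case $q$ is extreme on $(i-d,i-d+y]$. Both contradict (G2).

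For (c), a nonzero $c_t$ would make $p$ extreme on $[t-y,t)$, and a nonzero $e_t$ would make $p$ extreme on $[t,t+y)$.
\end{proof}

The second lemma rules out two kinds of alignment. Let $d'=d$, and write $\Sigma=\{i\colon Q_i\neq0\}$ for the support of a path. Define two events, both determined by $(p_i,q_i)_{i<t}$.
\begin{itemize}
\item $E_t(M)$: some $M$-tame path of length $t$ has a support that meets $[t-d-3y,t-d)$ and avoids $[t-d,t-d/2)$.
\item $F_t(M)$: some $M$-tame path of length $t$ has $|\Sigma\cap[t-4d,t)|\leq200y^2$, and there are $j,j'\in\Sigma\cap[t-3d,t-d/2)$, possibly equal, with $|j+j'-2t+3d|\leq5y$.
\end{itemize}

\begin{lemma}[Alignment is rare]\label{lem:align}
Uniformly for $0\leq t\leq k$,
\[
 \Pr(E_t(K))+\Pr(F_t(K))\ll y^6/d=o(1).
\]
\end{lemma}

\begin{proof}
Since $t\leq k$, we may work with an infinite sequence $(p_i,q_i)_{i\geq0}$ of independent uniform digits. Let $0\leq a\leq d/4$, and suppose the shifted sequence $(p_{i+a},q_{i+a})_{i\geq0}$ satisfies $E_t(K)$. Place the digits $(p_i,q_i)_{i<a}$ in front of a witnessing path. Because $d'=d$, equations \eqref{eq:L} and \eqref{eq:H} involve only $P$, $Q$, and the carries, so the result is a path of length $t+a$ over the original sequence. Its support is translated by $a$. Since $a$ is less than the length of a long run, at most one new long run appears. Hence
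\[
 \Pr(E_t(K))\leq\Pr(E_{t+a}(K+1)),
\]
and the same argument applies to $F$.

Now fix the digits. The prefix of length $t$ of a witness for $E_{t+a}(K+1)$ or $F_{t+a}(K+1)$ is one of at most $6y$ paths, by \eqref{eq:tame}. We count the values of $a\in[0,d/4]$ compatible with one prefix.

For $E$, both intervals in the definition lie below $t$. Two compatible values $a<a'$ satisfy $a'-a<3y$, since otherwise the interval that $\Sigma$ must meet for $a'$ lies inside the interval that it must avoid for $a$. This leaves at most $3y$ values.

For $F$, the prefix has at most $200y^2$ support points in $[t-3d,t)$, and $j,j'$ are among them. Each choice of $j,j'$ allows at most $5y+1$ values of $a$. This leaves $O(y^5)$ values.

Thus, for every sequence of digits, $E_{t+a}(K+1)$ or $F_{t+a}(K+1)$ holds for only $O(y^6)$ values of $a$. Take expectations and average over $a$.
\end{proof}

\subsection{Proof of Claim~\ref{clm:offset}}
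Fix $d'\in\cD$ with $\sigma=d'-d\neq0$, and put $T=k-\lceil2d/3\rceil$. We may assume that $(p,q)$ is good and satisfies Claim~\ref{clm:sparse}. Suppose it has a partner with offset $d'$.

The interval $J$ has length $d/2+O(A)$, so $P$ vanishes on a subinterval of length at least $\ell/(3y)$. By Lemma~\ref{lem:local}(a), we have $q'_j=q_j$ on a subinterval of $J$ of length at least $\ell/(4y)$. The two palindromes have different centers. Putting $i=m'-1-j$ gives
\[
 q'_i=q'_j=q_j=q_{m-1-j}=q_{i+\sigma}.
\]
These indices $i$ lie in $[k-d/2-O(A),\,k+O(A)]$. After removing $O(A)$ of them, we obtain an interval $I$ of length $\lfloor\ell/(5y)\rfloor$ such that $I$ and $I+\sigma$ lie in $[T,k)$ and, by \eqref{eq:L},
\begin{equation}\label{eq:shift}
 P_i+q_i-q_{i+\sigma}+c_i=gc_{i+1}\qquad(i\in I).
\end{equation}

To bound the probability of this, condition on all of $p$ and on the digits $q_i$ with $i<T$. There are at most $6y$ possibilities for the prefix of length $T$ of the partner. Equation \eqref{eq:sumH} with $(a,b)=(0,k)$ involves only digits of $q$ and $q'$ below $k-\min(d,d')\leq T$. So the prefix and $e_k$ determine $(P_i)_{i<k}$, and there are at most $18y$ candidates for this word.

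Fix a candidate, the interval $I$, and the carry $c$ at the left end of $I$. Reveal the remaining free digits of $q$ in increasing order. For each successive $i\in I$, equation \eqref{eq:shift} prescribes the later of the two digits $q_i,q_{i+\sigma}$ in terms of digits already revealed, and it then determines $c_{i+1}$. So \eqref{eq:shift} holds with probability at most $g^{-|I|}$. A union bound over the choices gives $O(yd\,g^{-\lfloor\ell/(5y)\rfloor})=o(1)$ for each $d'$. \qed

\subsection{Proof of Claim~\ref{clm:center}}
By Lemma~\ref{lem:align}, we may assume that $(p,q)$ is good, satisfies Claim~\ref{clm:sparse}, and does not satisfy $F_k(K)$. Take a partner with $d'=d$, and let $\Sigma$ be the support of $Q$. Combining parts (a) and (b) of Lemma~\ref{lem:local} shows that $\Sigma$ is approximately periodic near the center:
\begin{equation}\label{eq:periodic}
 \text{if $j\in\Sigma$ and $|j-n/2|\leq40\ell$, then $\Sigma$ has points within $y$ of both $j-d$ and $j+d$.}
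\end{equation}

We first show that $\Sigma$ is sparse. The interval $J=[k,h)$ and its mirror image under $i\mapsto n-1-i$ cover $[k,k+d-1)$. So $P$ has at most $2y$ nonzero entries in $[k,k+d)$. Let $U$ consist of their positions together with $k$ and $k+d$.

If $j\in\Sigma\cap[k-4d,k)$, choose $a\in\{1,2,3,4\}$ with $j+ad\in[k,k+d)$. By \eqref{eq:periodic} and Lemma~\ref{lem:local}(a), the word $P$ has a nonzero entry within $5y$ of $j+ad$. Whether or not that entry lies in $[k,k+d)$, the point $j+ad$ is within $5y$ of $U$. Therefore
\[
 |\Sigma\cap[k-4d,k)|\leq4(2y+2)(10y+1)\leq200y^2.
\]

Now suppose that $\Sigma$ contains a point $j\in[k-2d,k-d)$. By \eqref{eq:periodic}, it contains a point $j_1$ within $y$ of $j+d$. Since $Q$ is symmetric, it contains $m-1-j_1$. Two more applications of \eqref{eq:periodic} give $j'\in\Sigma$ within $2y$ of $m-1-j_1-2d$. Hence
\[
 |j+j'-2k+3d|\leq3y+2\leq5y,
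\]
and both $j$ and $j'$ lie in $[k-3d,k-d/2)$. The prefix of length $k$ of the partner then witnesses $F_k(K)$, a contradiction.

So $Q$ vanishes on $[k-2d,k-d)$. By (G2) and Lemma~\ref{lem:local}(c), the position $k-d$ is a reset. \qed

\subsection{Proof of Claim~\ref{clm:switches}}
Exclude the pairs for which there is a $t\leq k-d$ such that $E_t(K)$ holds and $p$ is extreme on $[t,t+d-1)$. For each $t$ these two events are independent. By Lemma~\ref{lem:align}, the excluded set has probability
\[
 \ll ng^{-d}\,y^6/d=o(1).
\]
Let $(p,q)$ be a good pair outside this set. Take a partner with $d'=d$ for which $k-d$ is a reset.

\head{Leaving a reset.}
Let $i<h$ be a reset. If $P_i=0$, then \eqref{eq:L} and \eqref{eq:H} show that $Q_i=0$ and that $i+1$ is a reset. If $P_i\neq0$, apply Lemma~\ref{lem:rule} to \eqref{eq:H} on $[i,i+d)$, where $Q_{j-d}=0$. For some $\eps=\pm1$ we obtain
\begin{equation}\label{eq:start}
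 P_i=\eps,\qquad P_j=(1-g)\eps\quad(i<j<i+d),\qquad e_j=-\eps\quad(i<j\leq i+d).
\end{equation}
In this case a long run of $p$ begins at $i+1$.

By (G2), the second case cannot occur for $k-d\leq i<h$. So $P$ and $Q$ vanish on $[k-d,h)$. All other differences in the free digits lie in \emph{excursions}: intervals $[i,u]\subseteq[0,k-d)$ such that $i$ is a reset, $P_i\neq0$, and $u+1$ is the next reset. By \eqref{eq:start}, we have $u\geq i+d$. It suffices to show that every excursion is a switch.

\head{Returning to a reset.}
We know that $Q$ vanishes on $(u-d,u]$ and that $c_{u+1}=e_{u+1}=0$. If $P_u=0$, then \eqref{eq:L} and \eqref{eq:H} give $c_u=e_u=Q_{u-d}=0$, so $u$ would be a reset. Hence $P_u\neq0$. Lemma~\ref{lem:rule}, applied to \eqref{eq:L} from $u$ downward, gives for some $\eps'=\pm1$
\begin{equation}\label{eq:end}
 P_u=\eps',\qquad P_j=(1-g)\eps'\quad(u-d<j<u).
\end{equation}
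So a long run of $p$ ends at $u-1$. Let $s$ be its first position.

\head{Case 1: $s=i+1$.}
The run has length $L=u-i-1\leq d+y$, by (G3). The extreme blocks in \eqref{eq:start} and \eqref{eq:end} therefore cover it, and $\eps'=\eps$. Thus $P$ equals $\eps w_L$ on $[i,u]$.

The word $Q$ vanishes on $[i-d,i)$ and on $(u-d,u]$, and all four carries at $i$ and $u+1$ are zero. Equations \eqref{eq:sumL} and \eqref{eq:sumH} on $[i,u]$ give
\[
 \sum_{j=i}^{u-d}Q_jg^{j-i}=\sum_{j=i}^{u-d}Q_jg^{u-d-j}=\eps(g+1).
\]
The word $(Q_j)_{i\leq j\leq u-d}$ has length $L-d+2$. This length is not $1$, since $|Q_i|\leq g-1$, so $L\geq d$. By Lemma~\ref{lem:reversal}, the word equals $\eps w_{L-d}$. The excursion is therefore the available switch $(i,L-d,\eps)$.

\head{Case 2: $s\neq i+1$.}
Put $t=u-d+1$. By (G3),
\[
 t-y-1\leq s\leq t,\qquad i<s-20\ell.
\]
By \eqref{eq:end}, the string $p$ is extreme on $[t,t+d-1)$. We show that $E_t(K)$ holds, contrary to the choice of $(p,q)$.

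Put $f_j=1+\eps'e_j\in\{0,1,2\}$. Substituting \eqref{eq:end} into \eqref{eq:H} gives
\[
 -\eps'Q_{j-d}+f_{j+1}=gf_j\qquad(t\leq j<u).
\]
In this range $f_j\neq2$, since otherwise $|Q_{j-d}|\geq2g-2\geq g$. So Lemma~\ref{lem:rule} applies for $t\leq j\leq u-2$. If $Q_{j-d}\neq0$ for some $j\in[t,u-2-y]$, then $f_{j+1}\neq0$, and the lemma makes $q$ extreme on $(j-d,j-d+y]$. This contradicts (G3). Hence
\begin{equation}\label{eq:gap}
 Q\text{ vanishes on }[t-d,\,t-y-2).
\end{equation}

Suppose that $Q$ also vanishes on $[t-d-3y,t-d)$, and put $t_0=t-3y$. Then $Q$ vanishes on $[t_0-d,t_0)$. The blocks $[t_0-y,t_0)$ and $[t_0,t_0+y)$ lie before $s$ and within distance $20\ell$ of it, so by (G3) the string $p$ is extreme on neither. Lemma~\ref{lem:local}(c) shows that $t_0$ is a reset. This is impossible, since $i<t_0\leq u$.

So the support of $Q$ meets $[t-d-3y,t-d)$, and by \eqref{eq:gap} it avoids $[t-d,t-d/2)$. The prefix of length $t$ of the partner witnesses $E_t(K)$, and Case~2 cannot occur. This proves Claim~\ref{clm:switches} and completes the proof of Theorem~\ref{thm:rigid}. \qed

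\section{Tightness of the Upper Bound}\label{sec:lower}

The lower bound in Theorem~\ref{thm:order} follows from Theorem~\ref{thm:asymp}. We give a direct proof that uses only Proposition~\ref{prop:path} and Lemma~\ref{lem:branch}.

Let $n$ be large and take $d=\lceil\log_gn\rceil+7$. Suppose that two distinct pairs $(p,q),(p',q')\in\Omega_{n,d}$ have the same sum. Both are paths of length $n$ over the digits of $(p,q)$. By Lemma~\ref{lem:branch}, at their first difference $i$ we have $p_i\neq p'_i$. Since $p$ and $p'$ are symmetric, $i<h$, and hence $i+d\leq n$. The same lemma now shows that $p$ has an extreme block of length $d-2$.

The probability that $p$ has such a block is at most
\[
 2ng^{-(d-2)}+2dg^{-(d-2)/2}\leq\frac1{16}+o(1).
\]
On the other hand, both leading digits are nonzero with probability $(1-1/g)^2\geq1/4$. So at least one eighth of the pairs in $\Omega_{n,d}$ consist of two genuine palindromes and share their sum with no other pair in $\Omega_{n,d}$. These sums are less than $g^{n+1}$, and therefore
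\[
 S(g^{n+1})\geq\frac18|\Omega_{n,d}|\gg g^{n-d/2}\gg\frac{g^n}{\sqrt n}.
\]
Since $S$ is nondecreasing and $S(3)\geq1$, this gives $S(X)\gg X/\sqrt{\log X}$ for all $X\geq3$. Together with Section~\ref{sec:upper}, it proves Theorem~\ref{thm:order}. \qed

\end{document}
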